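\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\DD}{\mathsf D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Conservative solutions of the Novikov equation]{Global conservative solutions of the Novikov equation: the optimal class of data and the times of energy concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
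\maketitle

\begin{abstract}
We prove that the Novikov equation has a unique global conservative solution for all data in $H^1\cap W^{1,4}_{\loc}$, and we give a formula for it. The exponent $4$ is optimal: for $2\le p<4$, generic data in $H^1\cap W^{1,p}$ admit no weak solution on any time interval. For data in $H^1\cap W^{1,4}$ the energy concentrates at no more than countably many times, and these times can be dense. In the larger class, concentration can last for a whole interval of time.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification:} 35A01, 35A02, 35D30, 35Q53, 37K10.}

\section{Introduction}

This paper concerns the Cauchy problem for the Novikov equation
\begin{equation}\label{nov}
u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad u(0,x)=u_0(x),\qquad x\in\R .
\end{equation}
It is an integrable relative of the Camassa--Holm (CH) equation, found in \cite{Nov}. Its matrix Lax pair and its peakons were obtained in \cite{HW,HLS}. Smooth solutions conserve
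\[
\mathcal E=\int(u^2+u_x^2)\,dx,\qquad \mathcal F=\int\big(u^4+2u^2u_x^2-\tfrac13u_x^4\big)\,dx,
\]
but their slope may blow up. For the CH equation, conservative solutions exist and are unique for all $H^1$ data, and their energy concentrates only at a null set of times \cite{BC,HR,BCZ}.

The corresponding theorem for \eqref{nov} is due to Chen, Chen and Liu \cite{CCL}. For $u_0\in H^1(\R)\cap W^{1,4}(\R)$ they obtained a unique global conservative solution, depending continuously on $u_0$ in the locally uniform topology. It carries a measure $\mu(t)=u_x^4\,dx+\mu^s(t)$, and $\mathcal F(t)=\mathcal F(0)+\frac13\mu^s(t)(\R)$. For a.e.\ $t$ the singular part $\mu^s(t)$ lives on $\{u=0\}$. Later work gave a Lipschitz metric and generic regularity \cite{CCCS,HLY}, dissipative solutions \cite{ZYM}, and a semigroup for data with a finite singular measure, also for the two-component system \cite{KR}.

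To our knowledge, two questions have remained open. All these results assume $u_{0,x}\in L^4(\R)$. Can this be dropped, as for the CH equation? And can $\mu^s(t)$ be nonzero for a set of times of positive measure, as suggested in \cite[Remark 4.1]{CCL} and again in \cite{HLY,KR}? We answer both.

Since we assume no integrability of $u_x^3$ at infinity, we use a local formulation. Throughout, $\T$ is a closed time interval containing $0$. Let $\mathcal D$ be the set of pairs $(u,\mu)$, where $u\in H^1(\R)$ and $\mu=u_x^4\,dx+\mu^s$ is a Radon measure, possibly infinite, with singular part $\mu^s\ge0$.

\begin{definition}\label{def}
A function $u\in C(\T\times\R)\cap L^\infty_{\loc}(\T;H^1(\R))$ with $u_x\in L^3_{\loc}(\T\times\R)$ is a \emph{weak solution} if, in the sense of distributions,
\begin{equation}\label{weak}
(1-\partial_x^2)(u_t+u^2u_x)+\partial_x\big(\tfrac32uu_x^2+u^3\big)+\tfrac12u_x^3=0 .
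\end{equation}
A pair $(u,\mu)$ is a \emph{conservative solution} if $u$ is a weak solution and the following hold.
\begin{itemize}
\item[1.] $(u(t),\mu(t))\in\mathcal D$ for every $t$, and $t\mapsto\mu(t)$ is vaguely continuous.
\item[2.] $u(t)\,\mu^s(t)=0$ for a.e.\ $t$.
\item[3.] In the sense of distributions,
\begin{equation}\label{cons}
\partial_t\mu^s+\Delta[u]=0,\qquad\text{where}\quad \Delta[u]:=\lim_{k\to\infty}6k^3uu_x(|u_x|-k)_+ .
\end{equation}
\end{itemize}
\end{definition}

The limit in \eqref{cons} always exists under condition 1. It is the flux of energy arriving from $|u_x|=\infty$. When $\mu(t)(\R)$ is bounded, \eqref{cons} is exactly the balance law of \cite{CCL}; see Lemma \ref{lem:bal}. In \cite{CCL}, condition 2 is listed as a property of the solution. We must include it in the definition, because a Dirac mass carried passively along a characteristic of a smooth solution also satisfies that balance law.

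\begin{theorem}\label{main}
Let $(u_0,\mu_0)\in\mathcal D$; for instance, let $u_0\in H^1(\R)\cap W^{1,4}_{\loc}(\R)$ and $\mu_0=u_{0,x}^4dx$. There is a conservative solution with these data for all $t\in\R$, and it is unique on every interval $\T$. Moreover:
\begin{itemize}
\item[1.] $u\in C(\R;H^1(\R))$ and $\|u(t)\|_{H^1}=\|u_0\|_{H^1}$.
\item[2.] If $u_{0,n}\to u_0$ in $H^1$ and $\mu_{0,n}\to\mu_0$ vaguely, then $u_n\to u$ in $C([-T,T];H^1)$ for every $T$, and $\mu_n(t)\to\mu(t)$ vaguely for every $t$.
\item[3.] The solution is given in terms of the data by formula \eqref{formula}.
\end{itemize}
\end{theorem}

Thus conservative solutions exist for all data for which the notion makes sense. Giving up conservation does not help, except at zeros of $u_0$.

\begin{theorem}\label{sharp}
Let $u_0\in H^1(\R)$, $\Omega=\{u_0\ne0\}$ and $T>0$.
\begin{itemize}
\item[1.] If a weak solution exists on $[0,T]$, then $(u_0u_{0,x})_+\in L^4_{\loc}(\Omega)$. If one exists on $[-T,T]$, then $u_0\in W^{1,4}_{\loc}(\Omega)$.
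\item[2.] For $2\le p<4$, the data having a weak solution on some interval $[0,T]$ form a meagre subset of $H^1\cap W^{1,p}$.
\item[3.] In part 1, $\Omega$ cannot be replaced by $\R$ in the second statement.
\end{itemize}
\end{theorem}

In particular, if $u_0\in H^1$ has no zeros, then a weak solution exists near $t=0$ if and only if $u_0\in W^{1,4}_{\loc}$. Our last theorem describes the set $\mathcal C=\{t:\mu^s(t)\neq0\}$ of concentration times.

\begin{theorem}\label{conc}
\begin{itemize}
\item[1.] The set $\mathcal C$ is at most countable in each of the following cases:
\begin{itemize}
\item[(i)] $\mu_0^s=0$ and $\sup_x\mu_0([x,x+1])<\infty$;
\item[(ii)] $\mu_0(\R)<\infty$ and $u_0\not\equiv0$.
\end{itemize}
In particular, the solution of \cite{CCL} satisfies $\mathcal F(t)=\mathcal F(0)$ for all but countably many $t$.
\item[2.] Every countable set is contained in $\mathcal C$ for some solution of type {\rm(ii)}. For suitable $u_0\in H^1\cap W^{1,4}$ and $\mu_0^s=0$, the set $\mathcal C$ is dense.
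\item[3.] There are data $u_0\in H^1\cap W^{1,4}_{\loc}$, $\mu_0^s=0$, for which $\mathcal C$ contains an interval.
\end{itemize}
\end{theorem}

We do not determine the exact growth of $\mu_0$ that separates part 1(i) from part 3.

For our data the nonlocal terms of \cite{CCL} need not converge, and we have no ODE in a Banach space to rely on. Instead we show that every conservative solution is determined by the linear group generated by its initial Lax operator. The idea of solving a Lax flow by factorizing such a group goes back to Symes \cite{Sy}, and to Li \cite{Li} for the CH equation. The closest earlier work is that of Liu, Luo and Yin \cite{LLY}. For strong solutions of \eqref{nov} in $H^s$, $s>5/2$, before breaking, they use a Lax operator with rank-one real part, factorize its exponential, and derive a distance formula for the one-sided energy. They also extend the Jacobian of the characteristics analytically in time; see \cite{GS} for time analyticity in the CH equation. Here the factorization is established through all singularities and for an unbounded operator. The change of variables \eqref{half} is a version of the Liouville transformation in \cite{HLS}. Taking a root of the Jacobian as an unknown parallels \cite{Lee}, and the energy variable of Section \ref{sec:uni} comes from \cite{BCZ,CCL}.

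Section \ref{sec:bal} derives the balance laws. Section \ref{sec:semi} introduces a semi-linear system and solves it explicitly. Theorem \ref{main} is proved in Sections \ref{sec:ex} and \ref{sec:uni}, Theorem \ref{conc} in Section \ref{sec:conc}, and Theorem \ref{sharp} in Section \ref{sec:non}.

\section{Balance laws and some estimates}\label{sec:bal}

Put $w=u+u_x$ and
\begin{equation}\label{half}
s=\tfrac12e^{2x}\in(0,\infty),\qquad U=e^xu,\qquad W=U_s=e^{-x}w .
\end{equation}
Then $u^2\partial_x=U^2\partial_s$, $\int W^2ds=\|u\|_{H^1}^2$ and $U^2\le\|u\|^2_{H^1}s$. The left side of \eqref{weak} equals $(1-\partial_x)[w_t+(1+\partial_x)(u^2w)-\frac32uw^2]+\frac12w^3$. Hence \eqref{weak} is equivalent to
\begin{equation}\label{Weq}
\partial_s\big[W_t+(U^2W)_s-\tfrac32UW^2\big]=\tfrac12W^3 .
\end{equation}
The constant of integration in \eqref{Weq} is only a distribution in $t$. To remove it, fix $0\le\chi\in C_c^\infty((1,2))$ with $\int\chi=1$, and set
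\[
\gamma(t)=\int\chi W\,ds=-\int\chi'U\,ds,\qquad Z=W-\gamma .
\]
The function $\gamma$ is continuous. With the convention $vz_s=(vz)_s-v_sz$, equation \eqref{Weq} becomes
\begin{equation}\label{Zeq}
Z_t+U^2Z_s=\tfrac12(\Theta-UW^2),
\end{equation}
where $\Theta\in L^1_{\loc}(\T;L^\infty_{\loc})$ is determined by
\begin{equation}\label{Theta}
\Theta_s=W^3,\qquad \int\chi\Theta\,ds=-\int(2\chi'U^2W+3\chi UW^2)\,ds .
\end{equation}

We use the renormalization lemma of DiPerna and Lions \cite[Lemma II.1]{DL}. If $v\in L^\infty_tH^1_{\loc}$, $z\in L^\infty_tL^2_{\loc}$ and $z_t+vz_x=f\in L^1_{\loc}$, then
\begin{equation}\label{ren}
\Phi(z)_t+(v\Phi(z))_x=v_x\Phi(z)+f\Phi'(z)\qquad\text{for }\Phi\in C^1,\ \Phi'\in L^\infty .
\end{equation}
The formal source term for $Z^j$, $0\le j\le4$, is
\[
R_j=2UWZ^j+\tfrac j2Z^{j-1}(\Theta-UW^2)=\sum_{k=0}^4r_{jk}Z^k .
\]
The degree is at most four because $R_4=2Z^3(\Theta-\gamma UW)$. The $r_{jk}$ are polynomials in $U,\Theta,\gamma$, and \emph{each $r_{j4}$ is a multiple of $U$}. For $(u,\mu)\in\mathcal D$ let
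\[
\sigma=Z^4ds+\sigma^s,\qquad\text{where $\sigma^s$ is the image of $e^{-2x}\mu^s$ under $x\mapsto s$.}
\]

\begin{lemma}\label{lem:L3}
Let $(u_n,\mu_n),(u,\mu)\in\mathcal D$, with $u_n\rightharpoonup u$ in $H^1$ and $\mu_n\to\mu$ vaguely. Then $Z_n\to Z$ in $L^3_{\loc}$ and $\sigma_n\to\sigma$ vaguely.
\end{lemma}

\begin{proof}
Write $q_n=u_{n,x}$ and $q=u_x$, so that $q_n\rightharpoonup q$ in $L^4_{\loc}$. For $\ve>0$,
\[
|q_n-q|^3\le\ve^3+\ve^{-1}|q_n-q|^4\le\ve^3+3\ve^{-1}\big(q_n^4-q^4-4q^3(q_n-q)\big).
\]
Any weak $L^{4/3}_{\loc}$ limit $\ell$ of the left side therefore satisfies $\ell\,dx\le\ve^3dx+3\ve^{-1}\mu^s$. As $\mu^s$ is singular, $\ell\le\ve^3$. So $q_n\to q$ in $L^3_{\loc}$. Both claims follow, since $(e^xZ)^4-u_x^4$ is a cubic polynomial in $u_x$ whose coefficients depend continuously on $x,u,\gamma$.
\end{proof}

\begin{lemma}\label{lem:bal}
Let $u$ be a weak solution and let conditions 1 and 2 of Definition \ref{def} hold. Then $Z\in C(\T;L^3_{\loc})$, $\sigma$ is vaguely continuous, $\Theta$ is continuous, and
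\begin{equation}\label{balj}
(Z^j)_t+(U^2Z^j)_s=R_j,\qquad 0\le j\le3 .
\end{equation}
The limit $\Delta[u]$ exists, and \eqref{cons} is equivalent to
\begin{equation}\label{bal4}
\sigma_t+(U^2\sigma)_s=R_4 .
\end{equation}
If $\mu(t)(\R)$ is bounded, \eqref{cons} is also equivalent to $\mu_t+(u^2\mu)_x=4u_x^3(u^3-P_1-\partial_xP_2)$, where $P_1=\frac12e^{-|x|}*(\frac32uu_x^2+u^3)$ and $P_2=\frac14e^{-|x|}*u_x^3$.
\end{lemma}

\begin{proof}
The continuity statements follow from Lemma \ref{lem:L3} and \eqref{Theta}. For \eqref{balj}, apply \eqref{ren} to \eqref{Zeq}, with $\Phi(Z)=Z^j$ on $[-k,k]$ continued by its tangent lines. All terms are locally dominated by $C(1+Z^4)$, so we may let $k\to\infty$.

Next suppose that $z=u_x+\kappa$ satisfies $z_t+u^2z_x=-\frac12uz^2+g$, where $\kappa$ and $g/(1+|z|)$ are locally bounded. Let $\Phi_k(z)=z^4$ on $[-k,k]$, continued by its tangent lines. Then
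\[
\Phi_k(z)_t+(u^2\Phi_k(z))_x=u\,d_k(z)-2\kappa u\Phi_k(z)+g\Phi_k'(z),\qquad d_k(z)=6k^3z(|z|-k)_+ .
\]
Since $|d_k'(z)|\le12z^4\mathbf 1_{|z|>k}$, we have $d_k(z)-d_k(u_x)\to0$ in $L^1_{\loc}$. Hence $\Delta[u]$ exists and
\begin{equation}\label{z4}
(z^4)_t+(u^2z^4)_x=4gz^3-2\kappa uz^4+\Delta[u].
\end{equation}
By \eqref{Zeq} this applies to $z=e^xZ$, with $\kappa=u-\gamma e^x$ and $g=u^2z+\frac12e^x\Theta-\gamma e^xuz-\frac12\gamma^2e^{2x}u$. It gives
\[
(e^{-2x}z^4)_t+(u^2e^{-2x}z^4)_x=e^{2x}R_4+e^{-2x}\Delta[u].
\]
As $ds=e^{2x}dx$ and $u^2\mu^s=0$, \eqref{cons} is equivalent to \eqref{bal4}. If $\mu(t)(\R)$ is bounded, \eqref{weak} means $u_t+u^2u_x+\partial_xP_1+P_2=0$, and \eqref{z4} applies with $z=u_x$ and $g=u^3-P_1-\partial_xP_2$.
\end{proof}

\section{The semi-linear system and its explicit solution}\label{sec:semi}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of the real space $L^2(\R)$.

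\subsection{The system}
Along characteristics labelled by $Y\in\R$, the unknowns will be $a=s_Y^{1/4}$ and $b=aW$. For $a,b\in L^4_{\loc}(\R)$ put
\[
\phi=ab,\quad s(Y)=\int_{-\infty}^Ya^4,\quad U(Y)=\int_{-\infty}^Ya^3b,\quad\gamma=\int\chi(s)a^3b\,dY,\quad c=b-\gamma a .
\]
Let $\X$ be the set of pairs $(a,b)$ with $\phi\in L^2(\R)$, $0<s(Y)<\infty$ for all $Y$, and $s(+\infty)=\infty$. Convergence in $\X$ means convergence of $a$ in every $L^4(-\infty,Y)$, of $b$ in $L^4_{\loc}$, and of $\phi$ in $L^2$. By the Cauchy--Schwarz inequality, $U^2\le\|\phi\|^2s$, and $U^2/s\to0$ as $Y\to\pm\infty$.

\begin{definition}\label{def:lag}
A \emph{Lagrangian solution} is a map $(a,b):\T\to\X$ with the following properties. The norm $\|\phi(t)\|$ is locally bounded, $s,U,\gamma$ are continuous, $a,c\in C^1(\T;L^4_{\loc})$, and
\begin{equation}\label{semi}
s_t=U^2,\qquad a_t=\tfrac12Ub,\qquad c_t=\tfrac12(\Theta a-\gamma Ub)
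\end{equation}
for some continuous function $\Theta(t,Y)$ with $\Theta_Y=ab^3$.
\end{definition}

For a.e.\ $Y$, \eqref{semi} is a linear ODE for $(a,c)$ with continuous coefficients. It implies
\begin{equation}\label{sym}
\partial_t(a^{4-j}c^j)=\sum_kr_{jk}\,a^{4-k}c^k,\qquad0\le j\le4 .
\end{equation}
If $\|\phi(t)\|^2\le E$, then
\begin{equation}\label{sbd}
e^{-E|t|}s(0,Y)\le s(t,Y)\le e^{E|t|}s(0,Y).
\end{equation}
Differentiating $\int\chi(s)a^3c\,dY=0$ in $t$ gives
\begin{equation}\label{ThetaL}
\Theta(Y)=\int\big(\chi(s)a^4\big)(Y')\Big(\int_{Y'}^Yab^3\Big)dY'-\int\big(2\chi'(s)U^2a^3b+3\chi(s)U\phi^2\big)\,dY' .
\end{equation}
We shall use the weights $\chi_\rho=\rho^{-1}\chi(s/\rho)$. They satisfy $\int\chi_\rho a^4dY=1$. They are supported in $K_\rho=\{\rho\le s\le2\rho\}$, which moves to $-\infty$ as $\rho\to0$ and to $+\infty$ as $\rho\to\infty$.

\subsection{The Lax operator}
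Fix $(a,b)\in\X$. For $h\in L^2$ put $F=\int_{-\infty}^Ya^2h$. We say that $h\in D(M)$ if $b^2h$ has a primitive $H$ such that
\[
Mh:=\tfrac12(b^2F+a^2H)\in L^2 .
\]
This $H$ is unique because $a^2\notin L^2$. Define
\[
Nh=\phi\int_Y^\infty\phi h,\qquad\A=M+N .
\]
Note that $\|N\|\le\|\phi\|^2$ and $N+N^*=\phi\otimes\phi$.

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[1.] If $\sup_Ys(Y)\int_Y^\infty b^4<\infty$, then $\A$ is bounded and $H=-\int_Y^\infty b^2h$. If $\int sb^4<\infty$, then $\A$ is Hilbert--Schmidt.
\item[2.] $M$ is skew-adjoint, and $FH\to0$ as $Y\to\pm\infty$ for $h\in D(M)$.
\item[3.] If $(a_n,b_n)\to(a,b)$ in $\X$, then $e^{-t\A_n^*}\to e^{-t\A^*}$ strongly, locally uniformly in $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The first condition in part 1 is the criterion of \cite{Mu} for the Hardy operator $h\mapsto b^2F$ to be bounded on $L^2$. Its adjoint is $h\mapsto a^2\int_Y^\infty b^2h$, and its squared Hilbert--Schmidt norm is $\int sb^4$. This gives part 1.

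Let $h\in D(M)$. Since $(FH)_Y=2hMh\in L^1$, the product $FH$ has limits at $\pm\infty$. We have $a^4FH=2a^2F\,Mh-\phi^2F^2$ and $F^2\le s\|h\|^2$. Therefore
\[
\Big|\int\chi_\rho a^4FH\Big|\le C\big(\|Mh\|_{L^2(K_\rho)}+\|\phi\|^2_{L^2(K_\rho)}\big),
\]
and both limits vanish. In particular $\la Mh,h\ra=0$, so $M$ is skew-symmetric.

Suppose that $(a_n,b_n)\to(a,b)$ and $(1\pm M_n)h_n=f$. Then $\|h_n\|^2=\la f,h_n\ra$, so a subsequence converges weakly to some $h$. Along it $F_n\to F$ and $H_n-H_n(0)\to\int_0^Yb^2h$, pointwise and locally boundedly. By the equation, $a_n^2H_n$ is bounded in $L^2_{\loc}$, so $H_n(0)$ is bounded. Passing to the limit, we get $h\in D(M)$ and $(1\pm M)h=f$. This determines $h$. Also $\|h_n\|^2\to\la f,h\ra=\|h\|^2$, so $h_n\to h$ strongly.

Take $(a_n,b_n)=(a,b\mathbf 1_{[-n,n]})$. Then $M_n$ is bounded and skew, so $h_n$ exists for every $f$. Thus $1\pm M$ are onto, which proves part 2. For a general sequence we have shown strong resolvent convergence $M_n\to M$. Since $N_n\to N$ in norm, part 3 follows from the Trotter--Kato theorem \cite[Ch.~3]{Pa} and Duhamel's formula.
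\end{proof}

It follows that $-\A$ generates a group and that $\A+\A^*=\phi\otimes\phi$. Put
\begin{equation}\label{Gamma}
\psi(t)=e^{-t\A^*}\phi,\qquad\Gamma(t)=e^{-t\A^*}e^{-t\A}=1-\int_0^t\psi(\tau)\otimes\psi(\tau)\,d\tau .
\end{equation}
By Gronwall's inequality, $\Gamma(t)\ge e^{-\|\phi\|^2|t|}$. Let $\Pi_Y$ be the orthogonal projection onto $L^2(-\infty,Y)$. Let $\Gamma_Y=\Pi_Y\Gamma\Pi_Y$, acting on that subspace, and let $k_Y=a^2\mathbf 1_{(-\infty,Y)}$.

\subsection{The formula}

\begin{proposition}\label{prop}
Let $(a,b)$ be a Lagrangian solution, and form $\A,\psi,\Gamma_Y,k_Y$ from its initial data. Then $\|\phi(t)\|=\|\phi(0)\|$ and
\begin{equation}\label{formula}
s(t,Y)=\la\Gamma_Y(t)^{-1}k_Y,k_Y\ra,\qquad U(t,Y)=\la\Gamma_Y(t)^{-1}k_Y,\psi(t)\ra .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\T$ is compact. Let $N(t)$ be the operator $N$ formed from $\phi(t)$. It is bounded and measurable in $t$, so $G_t=-N(t)G$, $G(0)=1$, defines invertible operators $G(t)$. The main point is that
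\begin{equation}\label{key}
\frac d{dt}\la G(t)h_0,\phi(t)\ra=-\la G(t)\A h_0,\phi(t)\ra\qquad\text{for }h_0\in D(\A).
\end{equation}

\step1 Since $\gamma$ need not be differentiable, we use the following notation. If a quantity is written as a polynomial in $\gamma(t)$ with coefficients that are Lipschitz in $t$, then $\DD$ differentiates the coefficients and leaves $\gamma$ fixed. The operation $\DD$ obeys the Leibniz rule, commutes with $\partial_Y$, and equals $\partial_t$ on polynomials of degree zero. With $b=c+\gamma a$, \eqref{semi} gives $\DD a=\frac12Ub$ and $\DD b=\frac12\Theta a$. Hence
\[
\DD a^2=U\phi,\qquad\DD\phi=\tfrac12(Ub^2+\Theta a^2),\qquad\DD b^2=\Theta\phi .
\]

Let $g=G\A h_0$ and $J=-\int_Y^\infty\phi g$, so that $g_t=\phi J$ and $J_Y=\phi g$. We define $F$, $I=\tilde I+\gamma F$ and $H=\tilde H+2\gamma\tilde I+\gamma^2F$ by
\begin{equation}\label{FIH}
\DD F=UI,\qquad\DD I=\tfrac12(UH+\Theta F)-J,\qquad\DD H=\Theta I .
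\end{equation}
This is a linear ODE for $(F,\tilde I,\tilde H)$, with coefficients in $C(\T;W^{1,1}_{\loc})$. At $t=0$ we take for $F,H$ the functions in the definition of $Mh_0$, and $I=-\int_Y^\infty\phi h_0$. Finally let $h=h_0+\int_0^t\phi I$.

\step2 The expression $\frac12(b^2F+a^2H)-\phi I=\frac12(c^2F+a^2\tilde H)-ac\tilde I$ has degree zero. By \eqref{FIH} its derivative is $\phi J$, and initially it equals $\A h_0$. Thus
\begin{equation}\label{geq}
\tfrac12(b^2F+a^2H)-\phi I=g .
\end{equation}
Let $e_1=F_Y-a^2h$, $e_2=I_Y-\phi h$ and $e_3=H_Y-b^2h$. Using $U_Y=a^2\phi$, $\Theta_Y=b^2\phi$ and \eqref{geq}, we find
\[
\DD e_1=Ue_2,\qquad\DD e_2=\tfrac12(Ue_3+\Theta e_1),\qquad\DD e_3=\Theta e_2 .
\]
This is a homogeneous linear ODE for $(F_Y-a^2h,\ \tilde I_Y-ach,\ \tilde H_Y-c^2h)$ with zero data. Hence $I_Y=\phi h$ for all $t$.

Now $h_t=\phi\,\big(I(t,0)+\int_0^Y\phi h\big)$. Gronwall's inequality in $L^2(-R,R)$, uniformly in $R$, shows that $h$ is bounded in $L^2(\R)$. So $I$ is bounded and has limits $I_\pm(t)$ at $\pm\infty$. From $F_t=UI$ and \eqref{sbd} we get $|F|\le C\sqrt s$.

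\step3 The quantity $\omega=a^4I-a^3bF=a^4\tilde I-a^3cF$ also has degree zero. Using \eqref{FIH}, and then \eqref{geq} to eliminate $H$, we obtain
\[
\omega_t=-a^4J+U\big(a^2g+2a^2\phi I-2\phi^2F\big).
\]
Multiply by $\chi_\rho$, integrate in $Y$ and $t$, and let $\rho\to0$ or $\rho\to\infty$. On $K_\rho$ we have $|U|+|F|\le C\sqrt\rho$ and $\int_{K_\rho}a^4=\rho$. Moreover $\partial_t\chi_\rho=\rho^{-2}\chi'(s/\rho)U^2$. So at each time all terms other than $\int\chi_\rho a^4I$ and $\int\chi_\rho a^4J$ are bounded by
\[
C\Big(\|\phi\|_{L^2(K_\rho)}+\|g\|_{L^2(K_\rho)}+\sup_{K_\rho}U^2/s\Big),
\]
which tends to zero boundedly. We conclude that $I_\pm(t)=I_\pm(0)-\int_0^tJ(\tau,\pm\infty)\,d\tau$.

At $+\infty$ this gives $I_+=0$. Hence $I=-\int_Y^\infty\phi h$ and $h=Gh_0$. At $-\infty$ it then gives \eqref{key}.

\step4 By \eqref{key}, the bounded function $G^*\phi$ is weakly continuous, and $\tau\mapsto\la e^{-(t-\tau)\A}h_0,G^*(\tau)\phi(\tau)\ra$ has derivative zero for $h_0\in D(\A)$. Therefore $G^*(t)\phi(t)=\psi(t)$. It follows that
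\[
(G^*G)_t=-G^*(N+N^*)G=-\psi\otimes\psi,
\]
so $G^*G=\Gamma$. In particular $\|\phi(t)\|^2=\la\Gamma^{-1}\psi,\psi\ra=\|\phi(0)\|^2$.

The subspace $L^2(-\infty,Y)$ is invariant under $N(t)$, so $G$ restricts to an invertible operator $G_Y$ on it. We have $G_Y^*G_Y=\Gamma_Y$ and $G_Y^*\Pi_Y\phi(t)=\Pi_Y\psi(t)$. Take any $h_0$ in this subspace, and put $h=Gh_0$ and $I=-\int_{\,\cdot}^\infty\phi h$. Then $(a^2h)_t=(UI)_Y$, and $UI$ vanishes at $-\infty$ and at $Y$. So $\int_{-\infty}^Ya^2h$ is constant in $t$. This means that $k(t)=a^2(t)\mathbf 1_{(-\infty,Y)}$ satisfies $G_Y^*k(t)=k_Y$. Since $s=\|k(t)\|^2$ and $U=\la k(t),\phi(t)\ra$, we obtain \eqref{formula}.
\end{proof}

\begin{remark}
If $\mu_0^s=0$, one may take $Y=x$, $a=e^{x/2}$ and $b=e^{-x/2}w_0$, where $w_0=u_0+u_{0,x}$. For $u_0\in H^1\cap W^{1,4}$ the operator is then
\[
\A h(x)=\tfrac12w_0^2(x)\int_{-\infty}^xe^{y-x}h\,dy-\tfrac12\int_x^\infty e^{x-y}w_0^2h\,dy+w_0(x)\int_x^\infty w_0h\,dy .
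\]
The graph of $u(t,\cdot)$ is the curve $Y\mapsto(\frac12\log2s,\ U/\sqrt{2s})$, with $s$ and $U$ given by \eqref{formula}.
\end{remark}

\section{Global existence}\label{sec:ex}

\subsection{Existence for the semi-linear system}

\begin{lemma}\label{lem:stab}
Let $(a_n,b_n)$ be Lagrangian solutions on $\R$ whose initial data converge in $\X$. Then $(a_n,b_n)$ converges in $C([-T,T];L^4_{\loc})$, for every $T$, to a Lagrangian solution with the limiting data. The functions $s_n,U_n$ converge locally uniformly.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:M} and \eqref{Gamma}, $\psi_n\to\psi$ and $\Gamma_n\to\Gamma$ in norm, locally uniformly in $t$. By \eqref{formula}, $s_n$ and $U_n$ converge locally uniformly. Since $s_n$ is monotone in $Y$, the functions $\gamma_n=-\int\chi'(s_n)U_n\,d_Ys_n$ also converge locally uniformly.

Fix $T$. By \eqref{sbd}, any sufficiently large compact interval $K$ contains the supports of all $\chi(s_n(t,\cdot))$, $|t|\le T$. The norms $\|a_n\|_{L^4(K)}$ and $\|a_nc_n\|_{L^2(K)}$ are bounded. By \eqref{ThetaL}, $|\Theta_n|\le C(1+\|c_n\|^2_{L^4(K)})$ on $K$. As $\int_K|ac^3|\le\|ac\|_{L^2(K)}\|c\|^2_{L^4(K)}$, we get
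\[
\Big|\frac d{dt}\int_Kc_n^4\Big|=2\Big|\int_K(\Theta_na_n-\gamma_nU_nb_n)c_n^3\Big|\le C\Big(1+\int_Kc_n^4\Big).
\]
So $(a_n,c_n)$ is bounded in $L^4(K)^2$.

After substituting \eqref{ThetaL}, the equations for $(a,c)$ form an ODE in $L^4(K)^2$. Its right side is Lipschitz on bounded sets in $(a,c)$ and in the parameters $(s,U,\gamma)\in C(K)^2\times\R$. By Gronwall's inequality $(a_n,c_n)$ is a Cauchy sequence, and the limit solves \eqref{semi}. It takes values in $\X$, with the limiting $s$ and $U$, by Fatou's lemma, \eqref{sbd} and the bound $U^2\le Es$.
\end{proof}

\begin{lemma}\label{lem:ex}
Every $(a_0,b_0)\in\X$ is the initial value of a Lagrangian solution on $\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stab} we may assume that $b_0=0$ on some interval $(n,\infty)$ and that $b_0\in L^4(\R)$. On $(n,\infty)$ keep $(a,b)$ constant. In $L^4(-\infty,n)^2$ solve the cubic ODE
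\begin{equation}\label{ode}
a_t=\tfrac12Ub,\qquad b_t=\tfrac12Va,\qquad V=-\int_Y^\infty ab^3 .
\end{equation}
We have $(a^4)_t=(U^2)_Y$, $(\phi^2)_t=(UV)_Y$ and $(b^4)_t=(V^2)_Y$. So $s_t=U^2$ and $E=\|\phi\|^2$ is constant. Since $U^2\le E\|a\|^4_{L^4(-\infty,n)}$ and $V^2\le E\|b\|_{L^4}^4$, the norms grow at most exponentially and the solution is global. Here $\gamma\in C^1$, and \eqref{semi} holds with $\Theta=V-2\gamma'$.
\end{proof}

\subsection{Return to the original variables}
For $(a,b)\in\X$ let $X(Y)=\frac12\log2s(Y)$, and define
\begin{equation}\label{rep}
u(X(Y))=e^{-X(Y)}U(Y),\qquad\mu=X_\#\big((e^{X/2}b-e^{-X/2}u(X)a)^4\,dY\big).
\end{equation}
The function $u$ is well defined, since $U$ is constant wherever $s$ is. By the area formula, $s$ pushes densities on $\{a=0\}$ to singular measures, and densities on $\{a\ne0\}$ to absolutely continuous ones. Also $W(s)=b/a$ a.e.\ on $\{a\ne0\}$. It follows that $(u,\mu)\in\mathcal D$, that $\|u\|_{H^1}=\|\phi\|$, and that
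\begin{equation}\label{push}
s_\#(a^{4-j}c^jdY)=Z^jds\ \ (j\le3),\qquad s_\#(c^4dY)=\sigma,\qquad s_\#(b^4\mathbf 1_{a=0}\,dY)=\sigma^s .
\end{equation}
We say that $(a,b)$ \emph{represents} $(u,\mu)$.

Every $(u,\mu)\in\mathcal D$ has a \emph{canonical} representative. Put
\begin{equation}\label{Lambda}
\Lambda(s)=\log s+\int\chi(s')\,\sigma((s',s])\,ds',
\end{equation}
where $\sigma((s',s])=-\sigma((s,s'])$ if $s<s'$. Define $S:\R\to(0,\infty)$ by $\Lambda(S(Y)-)\le Y\le\Lambda(S(Y))$. Then $\log S$ is nondecreasing and $1$-Lipschitz, and $S_\#dY=ds/s+\sigma$. Let $a=(S')^{1/4}$. Let $c=Z(S)a$ where $a>0$, and $c=1$ where $a=0$. Finally let $b=c+\gamma a$. Then $a^4/S+c^4=1$ a.e., and $(a,b)\in\X$ represents $(u,\mu)$.

\begin{proof}[Proof of existence in Theorem \ref{main}, and of parts 1 and 3]
Take any representative of the data and a Lagrangian solution given by Lemma \ref{lem:ex}. Define $(u(t),\mu(t))$ by \eqref{rep}. Then $u$ is continuous and $\mu$ is vaguely continuous. By Proposition \ref{prop} the $H^1$ norm of $u$ is constant, so $u\in C(\R;H^1)$.

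Since $a_t=0$ a.e.\ on $\{a=0\}$, we have $Ub=0$ a.e.\ on this set. This is condition 2 of Definition \ref{def}. It also shows that $r_{j4}c^4=0$ a.e.\ on $\{a=0\}$. The function $\Theta$ depends only on $(t,s)$, and $\Theta_s=W^3$. Multiply \eqref{sym} by $\varphi(t,s(t,Y))$, where $\varphi$ is a test function, integrate, and use \eqref{push}. The case $j=1$ gives \eqref{Zeq}, and hence \eqref{Weq}. The case $j=4$ gives \eqref{bal4}. By Lemma \ref{lem:bal}, $(u,\mu)$ is a conservative solution.
\end{proof}

\section{Uniqueness and continuous dependence}\label{sec:uni}

\begin{lemma}\label{lem:lag}
Every conservative solution is represented by a Lagrangian solution whose initial value is the canonical representative of $(u_0,\mu_0)$.
\end{lemma}

\begin{proof}
We may assume that $\T$ is compact.

\step1 Define $\Lambda(t,s)$ and $S(t,\beta)$ at each time as in \eqref{Lambda}. Since $\sigma$ is vaguely continuous, $\Lambda$ is locally bounded and $S$ is continuous. Integrating \eqref{bal4} in $s$, we find
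\[
\Lambda_t+U^2\Lambda_s=Q:=\frac{U^2}s+\int\chi U^2d\sigma+\int\chi(s')\Big(\int_{s'}^sR_4\Big)ds' .
\]
The function $Q$ is locally bounded, and locally $|Q_s|\le C(1+Z^4)\le C\Lambda_s$. Thus $\hat Q(t,\beta)=Q(t,S(t,\beta))$ is locally Lipschitz in $\beta$, uniformly in $t$. Moreover $\Lambda\in BV_{\loc}$.

Let $\eta$ be smooth, with $\eta'$ of compact support and $\eta(+\infty)=0$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, $D\eta(\Lambda)=\theta\,D\Lambda$ for a bounded Borel function $\theta$ that equals $\eta'(\Lambda)$ Lebesgue-a.e. Hence $\eta(\Lambda)_t+U^2\eta(\Lambda)_s=\eta'(\Lambda)Q$. Since $S_\#(\eta'd\beta)=\partial_s\eta(\Lambda)$, we obtain
\[
\frac d{dt}\int S\eta'\,d\beta=-\frac d{dt}\int_0^\infty\eta(\Lambda)\,ds=\int\big(U^2(t,S)-\hat QS_\beta\big)\eta'\,d\beta .
\]
So $S$ is locally Lipschitz in both variables, and $S_t+\hat QS_\beta=U^2(t,S)$ a.e.

\step2 Let $\beta(t,Y)$ be the flow of $\beta_t=\hat Q(t,\beta)$ with $\beta(0,Y)=Y$. It is locally bi-Lipschitz. Therefore $s(t,Y):=S(t,\beta(t,Y))$ satisfies $s_t=U^2(t,s)$ for a.e.\ $Y$, and by continuity for all $Y$. As $U^2\le Cs$, each such curve stays in a compact subset of $(0,\infty)$, so $\beta$ stays bounded. The same is true for trajectories started at any other time. Hence the flow is global and $\beta(t,\cdot)$ is a homeomorphism of $\R$. Define
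\[
m_j=Z^j(t,s)\,s_Y\quad(j\le3),\qquad m_4=\partial_Y(\beta-\log s)\ge0 .
\]
Then $s_\#(m_4dY)=\sigma$. Comparing absolutely continuous parts, $m_4=Z^4s_Y$ a.e.\ on $\{s_Y>0\}$. Comparing singular parts and using condition 2, $Um_4=0$ a.e.\ on $\{s_Y=0\}$, for a.e.\ $t$.

\step3 Let $Y_1<Y_2$ and $s_i(t)=s(t,Y_i)$. We claim that
\begin{equation}\label{mj}
\frac d{dt}\int_{Y_1}^{Y_2}m_j\,dY=\int_{s_1}^{s_2}R_j\,ds,\qquad0\le j\le4 .
\end{equation}
For $j=4$ this follows from $\partial_t(\beta-\log s)=Q-U^2/s$. For $j\le3$, test \eqref{balj} with the indicator function of $[s_1(t),s_2(t)]$, mollified in $s$ at scale $\ve$. By H\"older's inequality, the error near $s_i$ is at most
\[
\frac C\ve\int_{|s-s_i|<\ve}|U^2(s)-U^2(s_i)|\,|Z|^jds\le C\int_{|s-s_i|<\ve}(1+Z^4)\,ds .
\]
This tends to zero boundedly, which proves \eqref{mj}.

Since $r_{j4}$ is a multiple of $U$, Step 2 turns \eqref{mj} into the linear ODE $\partial_tm_j=\sum_kr_{jk}m_k$ in $L^1_{\loc}$. Let $(a,c)$ solve the linear equations in \eqref{semi}, with coefficients $\gamma(t)$, $U(t,s(t,Y))$, $\Theta(t,s(t,Y))$ and with the canonical initial data. By \eqref{sym}, the products $a^{4-j}c^j$ solve the same ODE as the $m_j$, with the same data. Hence $m_j=a^{4-j}c^j$ for all $t$. It follows that $(a,c+\gamma a)$ is a Lagrangian solution representing $(u,\mu)$.
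\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
By Lemma \ref{lem:lag} and Proposition \ref{prop}, the functions $s(t,Y)$ and $U(t,Y)$, and hence $u$, are determined by the data. So are $\gamma$ and $\Theta$, by \eqref{Theta}. The linear ODE \eqref{semi} then determines $(a,c)$, and hence $\mu$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Let $(a_n,b_n)$ and $(a,b)$ be the canonical representatives of the data. By Lemma \ref{lem:L3}, $S_n\to S$ locally uniformly. The locally bounded functions $a_n^{4-j}c_n^j$ converge weakly to $a^{4-j}c^j$, because their primitives converge. Expanding the fourth power, we see that $(a_nc-c_na)^4\rightharpoonup(ac-ca)^4=0$. So $a_nc-c_na\to0$ in $L^4_{\loc}$.

Recall that $a_n^4/S_n+c_n^4=1$. Hence there are measurable signs $\ve_n(Y)$ such that $\ve_n(a_n,c_n)\to(a,c)$ in $L^4_{\loc}$. These signs do not change the pair represented. Since $S_n\to S$, $\gamma_n\to\gamma$ and $\|\phi_n\|\to\|\phi\|$, we have $\ve_n(a_n,b_n)\to(a,b)$ in $\X$.

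Let $t_n\to t$. Lemma \ref{lem:stab}, \eqref{rep} and uniqueness show that $\mu_n(t_n)\to\mu(t)$ vaguely and that $u_n(t_n)\to u(t)$ locally uniformly. The $H^1$ norms converge as well, so $u_n(t_n)\to u(t)$ in $H^1$.
\end{proof}

\section{Concentration of energy}\label{sec:conc}

Let $(a,b)$ be a Lagrangian solution representing $(u,\mu)$. By \eqref{push}, $t\in\mathcal C$ if and only if $E_t=\{Y:a(t,Y)=0\ne b(t,Y)\}$ has positive measure.

\subsection{Countably many concentration times}

\begin{lemma}\label{lem:count}
Let $\T$ be compact, and suppose that each $U(\cdot,Y)$ is real analytic on $\T$. Suppose also that $U(\cdot,Y)\not\equiv0$ on $\T$ for a.e.\ $Y\in E_0$. Then $\mathcal C\cap\T$ is at most countable.
\end{lemma}

\begin{proof}
Fix a label $Y$ for which \eqref{semi} holds, and suppose that $Y\in E_t$ for infinitely many $t\in\T$. The solution $(a,c)$ of the linear ODE never vanishes, so $b\ne0$ near an accumulation point of these times. By Rolle's theorem and $a_t=\frac12Ub$, the zeros of $U(\cdot,Y)$ accumulate there too. Hence $U(\cdot,Y)\equiv0$, $a(\cdot,Y)\equiv0$ and $Y\in E_0$. By hypothesis, this happens only for a null set of $Y$.

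If $\mathcal C\cap\T$ were uncountable, there would be $R,\delta>0$ and distinct times $t_n$ with $|E_{t_n}\cap[-R,R]|\ge\delta$. Then $|\limsup E_{t_n}|\ge\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:zero}
If $U(\cdot,Y)\equiv0$ on $\T$, then $\la\psi(t),k_Y\ra=0$ on $\T$.
\end{lemma}

\begin{proof}
Here $s(\cdot,Y)$ is constant, so $\la(\Gamma_Y^{-1}-1)k_Y,k_Y\ra=0$ by \eqref{formula}. The operator $\Gamma_Y^{-1}-1$ is semidefinite by \eqref{Gamma}. Hence $\Gamma_Yk_Y=k_Y$, and so $\int_0^t\la\psi,k_Y\ra^2d\tau=0$.
\end{proof}

The next lemma says that in a nonzero solution of finite energy no characteristic stays at rest.

\begin{lemma}\label{lem:uc}
Let $(a,b)\in\X$ and $\int sb^4<\infty$. If, for some $Y_0$, $\la\psi(t),k_{Y_0}\ra=0$ on an interval of time, then $\phi=0$.
\end{lemma}

\begin{proof}
\step1 By Lemma \ref{lem:M}, $\A$ is compact. So $k=k_{Y_0}$ is orthogonal to the closed span $\mathcal H$ of the vectors $(\A^*)^n\phi$, $n\ge0$. This space is invariant under $\A^*$ and under $\A=\phi\otimes\phi-\A^*$. In particular $\A k\perp\mathcal H$.

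The function $h(z)=(1+z\A)^{-1}\phi$ is meromorphic in $\mathbb C$, with values in the complexification of $\mathcal H$. Put
\[
F=z\int_{-\infty}^Ya^2h,\qquad I=1-z\int_Y^\infty\phi h,\qquad H=-z\int_Y^\infty b^2h .
\]
Divide $h,F,I,H$ by $I(Y_0,z)$, which is meromorphic and equals $1$ at $z=0$. Then $F(Y_0)=0$, $I(Y_0)=1$ and
\begin{equation}\label{spec}
(F,I,H)_Y=z\,(a^2,ab,b^2)\,h,\qquad h=\phi I-\tfrac12(b^2F+a^2H).
\end{equation}
The function $|I|^2-\RE(F\bar H)$ has $Y$-derivative $2\RE z\,|h|^2$. It equals $1$ at $Y_0$, and it is nonnegative at $\pm\infty$ by Lemma \ref{lem:M}. Thus, away from the poles,
\begin{equation}\label{hb}
\int_{-\infty}^{Y_0}|h|^2\le\frac1{2\RE z}\quad(\RE z>0),\qquad\int_{Y_0}^\infty|h|^2\le\frac1{2|\RE z|}\quad(\RE z<0).
\end{equation}

\step2 Let $m(z)=\int_{Y_0}^\infty b^2h$. On $(Y_0,\infty)$ we have $\A k=\frac12s(Y_0)b^2$. Since $h\perp\A k$, we also have $\frac12s(Y_0)m=-\int_{-\infty}^{Y_0}h\,\A k$. By \eqref{hb}, $|m(z)|\le C|\RE z|^{-1/2}$ in both half-planes. A meromorphic function with this bound has no poles. It is bounded, by the mean value property on unit discs, and it tends to zero along the real axis. So $m\equiv0$, and $(F,I,H)(Y_0)=(0,1,0)$ for all $z$.

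\step3 System \eqref{spec} has the form $\Psi_Y=z\mathcal B\Psi$, where $\mathcal B=v\tilde v^{T}\in L^1_{\loc}$, with orthogonal vectors $v=(a^2,ab,b^2)$ and $\tilde v=(-\frac12b^2,ab,-\frac12a^2)$. By Step 2, $\Psi$ is entire in $z$. We claim that it has exponential type zero, uniformly on any compact interval $K\ni Y_0$. This is the classical argument for canonical systems; cf.\ \cite{dB}.

Given $\ve\in(0,1)$, approximate $\mathcal B$ within $\ve^2$ in $L^1(K)$ by a step function $\mathcal B_0$ of the same form, with $n$ steps. On each step let $P$ multiply the corresponding vector $v$ by $\ve$ and fix $v^\perp$. Then $P\mathcal B_0P^{-1}=\ve\mathcal B_0$ and $|P(\mathcal B-\mathcal B_0)P^{-1}|\le\ve^{-1}|\mathcal B-\mathcal B_0|$. Gronwall's inequality for $P\Psi$ gives $|\Psi|\le\ve^{-n}e^{C\ve|z|}$, with $C$ independent of $\ve$. This proves the claim.

Let $f\in L^2$ have compact support in $[Y_0,\infty)$. Then $\int fh(z)$ is entire of type zero. By \eqref{hb} it is bounded on the line $\RE z=-1$, so it is constant by the Phragm\'en--Lindel\"of principle. It tends to zero as $z\to-\infty$, so it vanishes. Taking $z=0$ gives $\phi=0$ on $(Y_0,\infty)$. The other half-line is treated in the same way, using $\RE z>0$.
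\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{conc}]
At $t=0$ we have $X_\#(b^4dY)=e^{-2x}(w^4dx+\mu_0^s)$. So $s(Y)\int_Y^\infty b^4$ is bounded in both cases, and $\int sb^4<\infty$ in case (ii). By Lemma \ref{lem:M}, $\A$ is bounded. Therefore \eqref{formula} shows that each $U(\cdot,Y)$ is real analytic on $\R$. In case (i), $E_0$ is a null set. In case (ii), Lemmas \ref{lem:zero} and \ref{lem:uc} show that no $U(\cdot,Y)$ vanishes identically. Now apply Lemma \ref{lem:count} on each interval $[-T,T]$.

The solution of \cite{CCL} is conservative by Lemma \ref{lem:bal}, so it coincides with ours. The statement about $\mathcal F$ follows from the identity $\mathcal F(t)=\mathcal F(0)+\frac13\mu^s(t)(\R)$ of \cite[Theorem 1.1]{CCL}.
\end{proof}

\subsection{Two examples}

\begin{proof}[Proof of part 2 of Theorem \ref{conc}]
Let $(t_n)_{n\ge1}$ be any real sequence, and let $K_n=(2^{-n},2^{1-n})$. Let $\mathcal K$ be the closed convex set of $f\in L^4((0,1);\R^2)$ with $|f|\le1$. For $f\in\mathcal K$, solve \eqref{ode} with data $f$ on $(0,1)$ and $(e^{Y/2},\mathbf 1_{[1,2]})$ elsewhere. On bounded time intervals, $U$ and $V$ depend continuously on $f$ in the uniform norm. They are bounded and Lipschitz in $Y\in(0,1)$, uniformly in $f$.

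For $Y\in K_n$ solve
\[
\xi_1'=\tfrac12U(t,Y)\xi_2,\qquad\xi_2'=\tfrac12V(t,Y)\xi_1,\qquad\xi(t_n)=(0,1),
\]
and set $(\mathcal Sf)(Y)=\xi(0)/|\xi(0)|$. The map $\mathcal S:\mathcal K\to\mathcal K$ is continuous. Its image is equi-Lipschitz on each $K_n$, and hence precompact. By Schauder's theorem $\mathcal S$ has a fixed point. For the corresponding solution $K_n\subset E_{t_n}$ up to a null set, so $t_n\in\mathcal C$ for all $n$.

This solution is nonzero, and $\int sb^4<\infty$ at all times, so it is of type (ii). If $(t_n)$ is dense, move the origin of time to a point outside $\mathcal C$, which exists by part 1. This gives the second statement.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{conc}]
We place infinitely many atoms to the right of a wave. They are tuned so that, for a while, the wave has no effect on an atom to its left. We use the following fact \cite[Lemma 4.1.1]{Pa}: a continuous function of exponential growth vanishes on $[0,\tau]$ if and only if its Laplace transform is $O(e^{-\tau\lambda})$ as $\lambda\to+\infty$.

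\step1 Let $\tau=\frac1{25}$ and $\omega_k=(k+\frac12)\pi/\tau$ for $k\ge0$. The function $r_0(\lambda)=\frac{6\lambda-100}{6\lambda+25}$ is $1$ plus the Laplace transform of $f(t)=-\frac{125}6e^{-25t/6}$. Expand $f=\sum f_k\cos\omega_kt$ in $L^2(0,\tau)$. Then $|f_k|<42$, and the sum of the series is a bounded function on $\R$. Since $\tanh\tau\lambda=\frac2\tau\sum\lambda/(\lambda^2+\omega_k^2)$, the odd function
\[
r(\lambda):=\sum_{k\ge0}\frac{(50+f_k)\lambda}{\lambda^2+\omega_k^2}\quad\text{satisfies}\quad r(\lambda)=r_0(\lambda)+O(e^{-\tau\lambda})\ \text{ as }\lambda\to+\infty .
\]
We have $\lambda r(\lambda)=\int(\lambda^{-2}+y)^{-1}d\varrho(y)$, where $\varrho=\sum(50+f_k)\omega_k^{-2}\delta_{\omega_k^{-2}}$. This is a finite positive measure with infinite compact support in $[0,\infty)$. By Stieltjes' theorem for such measures \cite{Ak}, there are $l_n>0$ such that
\[
r(\lambda)=\cfrac1{l_1/\lambda+\cfrac1{l_2/\lambda+\cdots}}\,,
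\]
and the continued fraction converges for real $\lambda\neq0$. Deleting the terms $l_{2n}$ from the odd convergents gives $r(\lambda)\ge\lambda/\sum l_{2n-1}$ for $\lambda>0$. Since $r(+\infty)=1$, we must have $\sum l_{2n-1}=\infty$.

\step2 Define $(a,b)\in\X$ as follows. It equals $(e^{Y/2},0)$ for $Y<-3$. It equals $(0,1)$, $(2,1)$ and $(1,-2)$ on $(-3,-2)$, $(-2,-1)$ and $(-1,0)$, respectively. On $(n-1,n)$, $n\ge1$, it equals $((2l_n)^{1/4},0)$ for odd $n$ and $(0,(2l_n)^{1/4})$ for even $n$.

For real $\lambda$ with $|\lambda|$ large, let $h=(\lambda+\A^*)^{-1}\phi$. This is $\int_0^\infty e^{-\lambda t}\psi\,dt$ if $\lambda>0$, and $-\int_{-\infty}^0e^{-\lambda t}\psi\,dt$ if $\lambda<0$. Let $F,H$ be as in the definition of $Mh$, and let $\eta=H(-\infty)$. The equation for $h$ reads
\begin{equation}\label{vol}
\begin{gathered}
\lambda h=\phi+\tfrac12\eta a^2+Lh,\\
Lh(Y)=\tfrac12\int_{-\infty}^Y\big(a(Y)b(Y')-b(Y)a(Y')\big)^2h(Y')\,dY' .
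\end{gathered}
\end{equation}
On each $L^2(-\infty,Y)$ the operator $L$ is nilpotent. So $\Pi_Yh$ is a polynomial in $1/\lambda$, with coefficients affine in $\eta$.

Let $y_0=F(0)$. For $n\ge1$ let $y_n$ be the constant value on $(n-1,n)$ of $H$ if $n$ is odd, and of $F$ if $n$ is even. Then $y_{n+1}-y_{n-1}=l_ny_n/\lambda$. For $Y>0$ we have $(FH)_Y=2\lambda h^2$, and $FH\to0$ at $+\infty$. So either all $y_n$ vanish, or $\lambda y_ny_{n+1}<0$ for all $n$. In the second case $q_n=-y_n/y_{n-1}$ has the sign of $\lambda$ and satisfies $q_n=1/(l_n/\lambda+q_{n+1})$. Thus $q_1$ lies between any two consecutive convergents, and $q_1=r(\lambda)$. In either case $H(0)+r(\lambda)F(0)=0$.

If $\eta=0$, \eqref{vol} gives $F(0)=6/\lambda+25/\lambda^2$ and $H(0)=-6/\lambda+100/\lambda^2$. Hence in general
\[
(1+p_1+rp_2)\,\eta=(r_0-r)(6\lambda+25)\lambda^{-2},
\]
where $p_1,p_2$ are polynomials in $1/\lambda$ without constant term.

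\step3 As $\lambda\to+\infty$ we get $\eta=O(e^{-\tau\lambda})$, and so $\Pi_{-2}h=O(e^{-\tau\lambda})$. Therefore $\Pi_{-2}\psi=0$ on $[0,\tau]$. By \eqref{formula}, $U(t,Y)=0$ for $t\in[0,\tau]$ and $Y\le-2$. Thus $(-3,-2)\subset E_t$ for these $t$, and $[0,\tau]\subset\mathcal C$.

As $\lambda\to-\infty$ we have $r(\lambda)=-r_0(-\lambda)+O(e^{-\tau|\lambda|})$. So $\eta$ is a rational function, asymptotic to $12/\lambda$, up to an error $O(e^{-\tau|\lambda|})$. It follows that each $\Pi_Y\psi$ is an exponential polynomial on $[-\tau,0]$. By \eqref{Gamma} and \eqref{formula}, $U(\cdot,Y)$ is analytic there.

For $Y>0$ we have $U(0,Y)=6\neq0$. For $Y\in(-3,-2)$, the product $\la h,k_Y\ra=\eta s(Y)/(2\lambda)$ is not exponentially small as $\lambda\to-\infty$. By Lemma \ref{lem:zero}, $U(\cdot,Y)\not\equiv0$ on $[-\tau,0]$. Lemma \ref{lem:count} now gives a time $t_*\in[-\tau,0]\setminus\mathcal C$. Taking $t_*$ as the initial time completes the proof.
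\end{proof}

\section{Data outside $W^{1,4}_{\loc}$}\label{sec:non}

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{sharp}]
\step1 Let $u$ be a weak solution on $[0,T]$, and let $u_0(x_0)\ne0$. By the symmetry $u\mapsto-u$ we may assume that $u_0(x_0)>0$. We show that $(u_{0,x})_+\in L^4$ near $x_0$.

Subtracting a constant from $\gamma$ does not change \eqref{Zeq}, so we may assume that $\gamma\le0$. Then $W\le Z\le W+C$. Let $s_0=\frac12e^{2x_0}$ and $\varphi(t,s)=\theta(|s-s_0|-Lt)$. Here $\theta\ge0$ is smooth and nonincreasing, equals $1$ near $(-\infty,0]$, and vanishes on $[\delta,\infty)$. For $L$ large and $\delta,\tau$ small, we have $\varphi_t+U^2\varphi_s\ge0$, and $U\ge c_0>0$ on the support of $\varphi$, when $0\le t\le\tau$.

For $j\in\{3,4\}$ and $k\in\mathbb N$, let $\Phi=\Phi_{j,k}$ equal $Z_+^j$ for $Z\le k$, continued by its tangent line. Then $0\le Z\Phi'\le j\Phi$ and $0\le\Phi'\le j(1+\Phi)$. By \eqref{ren},
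\[
\Phi_t+(U^2\Phi)_s=\tfrac12UW(4\Phi-W\Phi')+\tfrac12\Theta\Phi' .
\]
Where $W\ge0$ we have $4\Phi-W\Phi'\ge(4-j)\Phi$. Where $W<0$ the first term on the right is bounded, since it vanishes unless $0<Z<C$. Hence $y_{j,k}(t)=1+\int\varphi\,\Phi_{j,k}(Z)\,ds$ agrees a.e.\ with an absolutely continuous function, and
\begin{equation}\label{mono}
y_{j,k}'\ge\frac{4-j}2\,c_0\int\varphi\,W_+\Phi_{j,k}(Z)\,ds-\alpha(t)\,y_{j,k},
\end{equation}
where $\alpha\in L^1(0,\tau)$ is independent of $k$.

\step2 For a.e.\ $t_1\in(0,\tau)$ we have $Z(t_1)\in L^3_{\loc}$, so $y_{3,k}(t_1)$ is bounded in $k$. Integrate \eqref{mono} with $j=3$ over $(0,t_1)$, and let $k\to\infty$. This gives $\int_0^{t_1}\!\int\varphi Z_+^4\,ds\,dt<\infty$.

Hence $y_{4,k}(t_2)$ is bounded in $k$ for a.e.\ $t_2<t_1$. By \eqref{mono} with $j=4$, we get $\int\varphi Z_+^4(t)\,ds\le C$ for a.e.\ $t<t_2$. As $t\to0$, $Z(t)\rightharpoonup Z(0)$ in $L^2_{\loc}$. By convexity, $\int\varphi Z_+^4(0)\,ds\le C$. This proves the first statement of part 1. The second follows by applying the first also to the weak solution $u(-t,-x)$.

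\step3 By part 1, every nonzero datum that admits a forward weak solution lies in one of the countably many sets $\{\|(\pm u_{0,x})_+\|_{L^4(K)}\le n\}$, where $K$ is an interval with rational endpoints. For $p<4$ these sets are closed in $H^1\cap W^{1,p}$ and have empty interior. This proves part 2.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{sharp}]
Let $W_0(s)=(s-1)^{-1/4}\mathbf 1_{(1,2)}(s)$, $U_0=\int_0^sW_0$ and $V_0=-\int_s^\infty W_0^3$. Then $u_0=e^{-x}U_0$ belongs to $H^1$ but not to $W^{1,4}_{\loc}$. We use the initial position $s$ as the label $Y$. For $Y=1+y\in[1,2]$,
\begin{equation}\label{neg}
\int_0^Y\big(\tfrac32U_0W_0^2+\tfrac12V_0\big)=-2-2y+\tfrac{16}5y^{5/4}\le-\tfrac45 .
\end{equation}
Let $\mathcal K$ be the closed convex set of continuous pairs $(U,V)$ on $[-T,T]\times[0,2]$ with the following properties. They lie within $\ve$ of $(U_0,V_0)$, they satisfy $U(0,\cdot)=U_0$, and $U+t/2$ is nonincreasing in $t$ for $Y\in[1,2]$. Given such a pair, solve $a_t=\frac12Ub$, $b_t=\frac12Va$ with data $(1,W_0)$. In each time direction, freeze $(a,b)$ at the first zero of $a$.

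Let $T$ be small. For $Y<1$, $a$ stays near $1$. For $Y\in(1,2)$, we have $\frac12W_0\le b\le2W_0$ as long as $a\le3$. Then $a\le1$ for $t<0$, and
\[
a\le1+W_0\int_0^\infty(U_0-t/2)_+\,dt=1+W_0U_0^2<3\qquad\text{for }t>0 .
\]
So $0\le a\le3$, $|b_t|\le C$ and $|a_t|\le C(1+W_0)$ throughout. Since $U$ is strictly monotone in $t$ for $Y\in[1,2]$, the first zero of $a$ is transversal. Hence $(a,b)$ depends continuously on $(U,V)$ for each $Y$.

Put $\tilde U=\int_0^Ya^3b$ and $\tilde V=-\int_Y^2ab^3$. As $W_0\in L^3$, dominated convergence shows that $(U,V)\mapsto(\tilde U,\tilde V)$ is continuous and has equicontinuous image. Also $\tilde U_t=\int_0^Y(\frac32Ua^2b^2+\frac12Va^4)$. By \eqref{neg}, the map sends $\mathcal K$ into itself if we choose first $\ve$ and then $T$ small. Take a fixed point, and set $(a,b)=(1,0)$ for $Y>2$.

The identities $(a^4)_t=(U^2)_Y$ and $(a^3b)_t=\frac32Ua^2b^2+\frac12Va^4$ hold both before and after freezing. Pushing them forward by $s=\int_0^Ya^4$ gives $W_t+(U^2W)_s-\frac32UW^2=\frac12V$ and $V_s=W^3$, with $W$ bounded in $L^2\cap L^3$. This implies \eqref{Weq}, so $u=e^{-x}U$ is a weak solution on $[-T,T]$ with datum $u_0$.
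\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} N. I. Akhiezer, \emph{The Classical Moment Problem}, Oliver \& Boyd, 1965.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{BCZ} A. Bressan, G. Chen and Q. Zhang, Uniqueness of conservative solutions to the Camassa--Holm equation via characteristics, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 25--42.

\bibitem{BC} A. Bressan and A. Constantin, Global conservative solutions of the Camassa--Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{CCCS} H. Cai, G. Chen, R. M. Chen and Y. Shen, Lipschitz metric for the Novikov equation, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 1091--1137.

\bibitem{CCL} G. Chen, R. M. Chen and Y. Liu, Existence and uniqueness of the global conservative weak solutions for the integrable Novikov equation, \emph{Indiana Univ. Math. J.} 67 (2018), 2393--2433; arXiv:1509.08569.

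\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{GS} O. Glass and F. Sueur, Smoothness of the flow map for low-regularity solutions of the Camassa--Holm equations, arXiv:1203.2898.

\bibitem{HLY} Z. He, W. Luo and Z. Yin, Generic singularity behavior of conservative solutions to the Novikov equation, arXiv:2308.04107.

\bibitem{HR} H. Holden and X. Raynaud, Global conservative solutions of the Camassa--Holm equation: a Lagrangian point of view, \emph{Comm. Partial Differential Equations} 32 (2007), 1511--1549.

\bibitem{HLS} A. N. W. Hone, H. Lundmark and J. Szmigielski, Explicit multipeakon solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation, \emph{Dyn. Partial Differ. Equ.} 6 (2009), 253--289.

\bibitem{HW} A. N. W. Hone and J. P. Wang, Integrable peakon equations with cubic nonlinearity, \emph{J. Phys. A} 41 (2008), 372002.

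\bibitem{KR} K. H. Karlsen and Ya. Rybalko, Global semigroup of conservative weak solutions of the two-component Novikov equation, arXiv:2501.01504.

\bibitem{Lee} J. M. Lee, Global Lagrangian solutions of the Camassa--Holm equation, arXiv:1710.05484.

\bibitem{Li} L.-C. Li, Factorization problem on the Hilbert--Schmidt group and the Camassa--Holm equation, \emph{Comm. Pure Appl. Math.} 61 (2008), 186--209.

\bibitem{LLY} S. Liu, Z. Luo and Z. Yin, A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum, arXiv:2612.12294.

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} 44 (1972), 31--38.

\bibitem{Nov} V. Novikov, Generalizations of the Camassa--Holm equation, \emph{J. Phys. A} 42 (2009), 342002.

\bibitem{Pa} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

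\bibitem{Sy} W. W. Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, \emph{Physica D} 4 (1982), 275--280.

\bibitem{ZYM} S. Zhou, L. Yang and C. Mu, Global dissipative solutions of the Novikov equation, \emph{Commun. Math. Sci.} 16 (2018), 1615--1633.

\end{thebibliography}

\end{document}
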